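\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\setenumerate{label=(\arabic*),font=\normalfont}

\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\newcommand{\sA}{\mathscr A}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sP}{\mathscr P}
\newcommand{\sQ}{\mathscr Q}
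\newcommand{\sS}{\mathscr S}
\newcommand{\sV}{\mathscr V}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\dd}{\mathrm d}

\title[Mukai pairs of large rank]{Classification of Mukai pairs with rank greater than half the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(X,\sE)$ in which $X$ is a Fano $n$-fold and $\sE$ is an ample vector bundle of rank $r>n/2$ with $c_1(\sE)=c_1(X)$ that is not a sum of line bundles. No bound on the corank is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth Fano $n$-fold and $\sE$ an ample vector bundle of rank $r$ on $X$. Following Kanemitsu \cite{Kan17}, we call $(X,\sE)$ a \emph{Mukai pair} if $c_1(\sE)=c_1(X)$, and we call $n-r+1$ its \emph{corank}. The problem of describing these pairs goes back to Mukai \cite{Muk88}.

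A pair is of \emph{split type} if $\sE$ is a direct sum of line bundles. Such a pair is just an expression of $-K_X$ as a sum of $r$ ample divisors, so it belongs to the theory of Fano manifolds of large index. The other pairs have been determined one corank at a time.

\begin{theorem}\label{thm:known}
The Mukai pairs of non-split type with small corank are as follows.
\begin{enumerate}
\item \textnormal{\cite{Fuj92,Pet90,Pet91,YZ90}} In corank at most $1$ there is only $(\bP^n,T_{\bP^n})$.
\item \textnormal{\cite{Wis89,PSW92}} In corank $2$ there are four, on $\bP^3$, $\bQ^3$, $\bQ^4$ and $\bP^1\times\bP^2$.
\item \textnormal{\cite{Kan17}} In corank $3$ and dimension $n\ge5$ there are eight, on $\bQ^5$, $\bQ^6$, $\Gr(2,5)$, its hyperplane section, and $\bP^2\times\bP^3$.
\end{enumerate}
\end{theorem}

In arbitrary corank, Rampazzo and Zhang \cite{RZ26} have recently classified the pairs with $\rho_X=1$ for which $\bP(\sE)$ has a second $\bP^{r-1}$-bundle structure, confirming the list in \cite{Kan22}.

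In corank $3$ the condition $n\ge5$ says exactly that $2r>n$. We show that this inequality by itself is enough for a classification.

\begin{theorem}\label{thm:main}
A Mukai pair $(X,\sE)$ of dimension $n$ and rank $r>n/2$ is of non-split type if and only if it is isomorphic to one of the following:
\begin{enumerate}[label=(\alph*)]
\item $(\bP^r,T_{\bP^r})$ with $r\ge2$.
\item $(\bP^{r-1}\times\bP^r,\ p_1^*\cO(1)\otimes p_2^*T_{\bP^r})$ with $r\ge2$.
\item $(X,\ \sF_0(1)\oplus\cO(1)^{\oplus r-\rank\sF_0})$, with $X$ and $\sF_0$ as in the table.
\end{enumerate}
\[
\begin{array}{l|c|c|c}
X&n&r&\sF_0\\ \hline
\Gr(2,r+1)&2r-2&\ge3&\sS^*\text{ or }\sQ\\
\text{a hyperplane section of }\Gr(2,r+2)&2r-1&\ge2&\sS^*\text{ or }\sQ\\
\Gr(3,6)&9&5&\sS^*\\
\OG(2,5)\simeq\bP^3&3&2&\sS^*\\
\OG(3,7)\simeq\bQ^6&6&4&\sS^*\text{ or }\sQ\\
\text{a hyperplane section of }\OG(3,7)&5&3&\sS^*\\
\OG(4,9)&10&6&\sS^*\text{ or }\sQ\\
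\text{a hyperplane section of }\OG(4,9)&9&5&\sS^*\text{ or }\sQ\\
\OG(5,11)&15&8&\sS^*\text{ or }\sQ
\end{array}
\]
In this table:
\begin{itemize}
\item $\OG(e,2e+1)\subset\Gr(e,2e+1)$ is the spinor variety of maximal isotropic subspaces.
\item $\sS$ and $\sQ$ are the restrictions of the universal subbundle and quotient bundle of the Grassmannian.
\item $\cO(1)$ is the ample generator of the Picard group, and a hyperplane section is any smooth member of $|\cO(1)|$.
\end{itemize}
\end{theorem}

The entries with $r\ge n-2$ are the pairs of Theorem~\ref{thm:known}, which we use in the proof. The null-correlation bundle and the Ottaviani bundle appear, up to twist, as $\sS^*$ on $\OG(2,5)$ and $\OG(3,7)$. Thus they begin a series which continues on $\OG(4,9)$ and $\OG(5,11)$. The first new corank gives:

\begin{corollary}
A Mukai pair of corank $4$ and dimension $n\ge7$ is of split type unless it is one of the four pairs of Theorem~\ref{thm:main} on $\Gr(2,6)$ and its hyperplane section.
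\end{corollary}

\begin{remark}
New kinds of pairs appear at $2r=n$, and we do not treat that case. For example, a double cover of $\Gr(2,r+2)$ branched along a smooth quadric section forms a Mukai pair with the pullback of $\sS^*(1)\oplus\cO(1)^{\oplus r-2}$. For $(n,r)=(4,2)$ see \cite{NO07,Kan18}. Nor do we classify the manifolds underlying the pairs of split type.
\end{remark}

\subsection{}
The proof is organized as follows. Section~\ref{sect:pre} reduces it to the case $\rho_X=1$.

Section~\ref{sect:lines} contains three results on Fano manifolds whose minimal rational curves have degree at least $(n+3)/2$. Two of them are analogues, for the variety of minimal rational tangents, of Zak's theorem on tangencies \cite{Zak93} and of the Barth--Larsen theorem on divisors. The classical theorems do not apply, because the tangent map need not be an embedding. The third is a non-vanishing result for Chern classes, related to the effective good divisibility studied in \cite{MOS22}.

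In Section~\ref{sect:comp} we prove a comparison theorem, following the strategy of \cite{PSW92,Kan17}, and show that the second contraction $\varphi\colon\bP(\sE)\to Y$ is of fiber type. Section~\ref{sect:PQ} treats projective spaces and quadrics. In Section~\ref{sect:fiber} we study the general fiber of $\varphi$ and deduce that $Y$ is a projective space or a quadric. This gives a morphism from $X$ to a Grassmannian, which is identified in Section~\ref{sect:class}.

\begin{notation}
The ground field is $\mathbb C$.
\begin{enumerate}
\item Projectivizations are Grothendieck's, and pullbacks are often omitted.
\item $l_X$ is the least anticanonical degree of a free rational curve on $X$.
\item Segre classes are defined by $s(\sF)c(\sF^*)=1$.
\item Let $\sF$ be a nef $\bQ$-twisted bundle. We say that $c_i(\sF)$ \emph{vanishes on} a subvariety $Z$ if it has degree zero on all $i$-dimensional subvarieties of $Z$. Since $c_i(\sF)$ is nonnegative on effective cycles \cite[Theorem~8.2.1]{Laz04}, it is equivalent that $c_i(\sF)\cdot A^{\dim Z-i}\cdot Z=0$ for one ample $A$.
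\end{enumerate}
\end{notation}

\section{Preliminaries}\label{sect:pre}

\subsection{Known results}
We use the theory of rational curves in \cite{Kol96} freely, together with the following results.

\begin{theorem}\label{thm:tools}\hfill
\begin{enumerate}
\item\label{t:PQ} \textnormal{\cite{CMSB02,Miy04,DH17}} A Fano $n$-fold is $\bP^n$ or $\bQ^n$ if all its rational curves have anticanonical degree at least $n$, or if $\rho_X=1$ and $l_X\ge n$.
\item\label{t:CMSB} \textnormal{\cite{CMSB02}} Suppose that a normal projective variety is covered by the members of a proper component of the space of rational curves through a general point. Then it is a projective space and these curves are lines.
\item\label{t:KO} \textnormal{\cite[Theorem~3.1.6]{BS95}} Let $Y$ be projective with rational singularities and $-K_Y=jL$, with $L$ ample and Cartier. If $j>\dim Y$ (resp.\ $j=\dim Y$), then $L$ embeds $Y$ as a projective space (resp.\ a quadric).
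\item\label{t:FM} \textnormal{\cite{Fuj90,Muk89,Mel99}} A Fano manifold of dimension $n\ge7$ and index $n-1$ or $n-2$ is a linear section of $\Gr(2,6)$ or $\OG(4,9)$, or a weighted complete intersection. In the last case the degrees, followed by the weights greater than one, are
\[
(6;2,3),\ (4;2),\ (3),\ (2,2),\ (6;3),\ (4),\ (2,4;2),\ (2,3)\ \text{or}\ (2,2,2).
\]
\item\label{t:AW01} \textnormal{\cite[Proposition~1.2]{AW01}} On a Fano manifold with $\rho=1$, a bundle of splitting type $(a,\dots,a)$ on every member of an unsplit covering family is a sum of copies of one line bundle.
\item\label{t:IW} \textnormal{\cite{Wis91}} If an elementary contraction of a manifold has length at least $r$ and exceptional locus of codimension $\epsilon\ge0$, then every component of a non-trivial fiber has dimension at least $r-1+\epsilon$.
\item\label{t:AW93} \textnormal{\cite[Lemma~2.12]{Fuj87}, \cite[Theorem~4.1, Remark~4.12]{AW93}, \cite[Theorem~B]{ABW93}} Consider an elementary contraction of fiber type of a manifold, supported by $K+(m+1)H$ with $H$ a relatively ample line bundle. Where the fibers have dimension at most $m+1$, the base is smooth and the total space is locally a divisor of relative degree one or two in a projective bundle. Where they have dimension $m$, the contraction is a $\bP^m$-bundle.
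\end{enumerate}
\end{theorem}

In the table $\sF_0$ is spanned, non-trivial and not big, so it does not split, and the equality $c_1(\sE)=c_1(X)$ is immediate. We have to show that the list is complete. We fix $n$ and use descending induction on $r$. By Theorem~\ref{thm:known} we may assume $n/2<r\le n-3$, and hence $n\ge7$.

\subsection{Case $\rho_X>1$}
Every rational curve on $X$ has anticanonical degree at least $r$. By Theorem~\ref{thm:tools}~\ref{t:CMSB}, either $X\simeq\bP^n$ or $l_X\le n<2r$. So the dominating families of degree $l_X$ are unsplit.

\begin{proposition}\label{prop:rho}
Theorem~\ref{thm:main} holds if $\rho_X>1$.
\end{proposition}

\begin{proof}
We first find an elementary contraction all of whose fibers have dimension $r-1$. Suppose that $X$ has a birational elementary contraction, with a non-trivial fiber $F$. The members of an unsplit covering family which meet $F$ sweep out a set of dimension at least $\dim F+r-1$ \cite[Lemma~5.4]{ACO04}. By Theorem~\ref{thm:tools}~\ref{t:IW} the contraction is divisorial with $r$-dimensional fibers. Take a ray which is positive on the exceptional divisor. Its non-trivial fibers meet the previous ones in finite sets, so they have dimension at most $n-r\le r-1$. This ray is as required.

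Otherwise take two contractions of fiber type. Their targets have dimension at most $r$. If both had fibers of dimension at least $r$, the first such fiber would surject onto the second target. It would then meet the second fiber, necessarily in a curve, which is impossible.

By \cite[Theorem~1.3]{HN13} the contraction $g\colon X\to B$ so found is a smooth $\bP^{r-1}$-fibration. Then $B$ is Fano of pseudoindex at least $r\ge\dim B$ \cite[Lemme~2.5]{BCDD03}, so it is $\bP^{r-1}$, $\bP^r$ or $\bQ^r$. Hence $X=\bP(\sV)$ and $\sE=\cO_g(1)\otimes g^*\sE_B$, with $c_1(\sV)+c_1(\sE_B)=c_1(B)\le r+1$. Twist so that $0\le c_1(\sV)<r$. On any line, the least degrees of the summands of $\sV$ and $\sE_B$ have positive sum. So all summands of $\sE_B$ are positive, one of them has degree one, and those of $\sV$ are nonnegative. If $c_1(\sE_B)=r$, then $\sE_B$ splits by Theorem~\ref{thm:tools}~\ref{t:AW01}. Otherwise $B=\bP^r$, $\sV$ is trivial, and Theorem~\ref{thm:known} applies to $(B,\sE_B)$.
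\end{proof}

\section{Minimal rational curves of large degree}\label{sect:lines}

In this section $X$ is any Fano $n$-fold with $\rho_X=1$ such that $l=l_X$ satisfies $2l\ge n+3$ and the dominating families of degree $l$ are unsplit. We call their members \emph{lines}, and put
\[
H=-K_X/l,\qquad q=n+1-l\le l-2.
\]
At this stage $H$ is only a $\bQ$-divisor. Any two points are joined by a chain of lines, and only finitely many lines pass through two distinct points. Let $U$ be the space of lines with a marked point, of pure dimension $n+l-2$, and let $M_x$ be its fiber over $x\in X$.

Let $p\colon\cU\to T$ be a family of lines with a section $\sigma$, and put $\tau=\sigma^*\omega_p$. For $\theta\in H^*(X,\bQ)$, write $\bar\theta=p_*\theta$, and let $\theta_\sigma$ be the pullback of $\theta$ by the marked point. On $\cU$ we have
\begin{equation}\label{eq:family}
H\equiv\sigma+\tau+H_\sigma,\qquad \theta=\theta_\sigma+\bar\theta\,(H-H_\sigma).
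\end{equation}
The line bundle $\tau$ is ample on $M_x$. A covector $\alpha\in T_x^*X$ defines a section $\hat\alpha$ of $\tau$ on $M_x$, by evaluation on tangent vectors.

Let $x$ be general. Then all lines through $x$ are free, $M_x$ is smooth of dimension $l-2$, and the sections $\hat\alpha$ define the tangent morphism \cite{Keb02}. The covector $\alpha$ extends to a section of $\Omega_X|_\ell$ if and only if it annihilates the ample part of $T_X|_\ell$, that is, if and only if $\hat\alpha$ and $\dd\hat\alpha$ vanish at $\ell$. Since $H^0(\Omega_X|_\ell(-x))=0$, these extensions fit together over any subvariety of $M_x$ on which they exist.

\subsection{Tangencies}

\begin{lemma}\label{lem:kill}
Let $g\colon Z\to X$ be a morphism from an irreducible projective variety with $\dim g(Z)>q$, and let $\alpha\in H^0(Z,g^*\Omega_X)$. Then $\widehat{\alpha(z)}$ vanishes at every point of $M_{g(z)}$, for every $z\in Z$.
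\end{lemma}

\begin{proof}
Replacing $Z$ by its image in $T^*X$, we may assume $g$ finite. Let $T$ be a component of $Z\times_XU$. Then $\dim T\ge n$, so a general point of $\cU$ lies on a complete curve $C\not\subset\sigma$ which is contracted in $X$. By \eqref{eq:family}, $\tau\cdot C\le-H_\sigma\cdot C$. If $H_\sigma\cdot C=0$, then $p(C)$ is a curve in some $M_x$ and $\tau\cdot C>0$, which is absurd. Hence $\tau\cdot C<0$, and the section of $\tau$ defined by $\alpha$ vanishes on $p(C)$. So it vanishes on $T$.
\end{proof}

\begin{theorem}\label{thm:tang}
There is a dense open set $X^0\subset X$ with the following property. If $g\colon Z\to X$ is a morphism from an irreducible projective variety, $g(Z)$ meets $X^0$ and $H^0(Z,g^*\Omega_X)\ne0$, then $\dim g(Z)\le q$.
\end{theorem}

\begin{proof}
Over a suitable $X^0$ the covectors with $\hat\alpha=0$ form a subbundle. Extend it to a saturated subsheaf $\sA\subset\Omega_X$. By Lemma~\ref{lem:kill} it suffices to prove $\sA=0$. Each $\alpha\in\sA_x$ extends over the universal family of every component of $M_x$, whose image has dimension $l-1>q$. By Lemma~\ref{lem:kill} the extension takes values in $\sA$. So $\sA$ is generically spanned on a general line $\ell$. Since $T_X|_\ell$ is nef, $\deg\sA|_\ell=0$, and so $\det\sA\simeq\cO_X$. But $X$ has no holomorphic forms of positive degree.
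\end{proof}

\begin{corollary}\label{cor:zak}
Let $x\in X$ be general.
\begin{enumerate}
\item For every $\alpha\ne0$ in $T_x^*X$, the locus $\hat\alpha=\dd\hat\alpha=0$ has dimension less than $q$.
\item If $M'\subset M_x$ is irreducible of codimension $b$ and $2b\le l-2-q$, then the tangent vectors of its members span a subspace of codimension at most $b$ in $T_xX$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), apply the theorem to the universal family over a component of the locus. If (2) fails, some $\alpha\ne0$ has $\hat\alpha|_{M'}=0$ and $\dd\hat\alpha=0$ at a smooth point of $M'$. Near that point $\dd\hat\alpha$ is a section of a bundle of rank $b$ on $M'$. So it vanishes in dimension at least $l-2-2b\ge q$, contradicting (1).
\end{proof}

\subsection{Chern classes of nef bundles}

\begin{proposition}\label{prop:join}
Let $Z\subset X$ be an irreducible closed subvariety.
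\begin{enumerate}
\item If $\codim Z<l-q$, then the lines meeting $Z$ cover $X$.
\item Let $\sF$ be a nef $\bQ$-twisted bundle. Assume $\dim Z\ge q+i$ and $\min\{i,\codim Z\}<l-q$. If $c_i(\sF)$ vanishes on $Z$, then it vanishes on $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) First, no line meets two disjoint subvarieties $Z_1$, $Z_2$ with $\codim Z_1+\codim Z_2<l$. Indeed, the lines with one marked point on each would form a family of dimension at least $n$. A complete curve of them would then pass through a point outside $Z_1\cup Z_2$. This gives a ruled surface with three disjoint sections, one of them contracted in $X$. The three are numerically equivalent, so all are contracted, and infinitely many lines pass through two points.

Let $C_1$ be the locus of a component of $M_x$, with $x$ general. It has codimension $q$. Let $C_{k+1}$ be the locus of a component of $C_k\times_XU$ dominating $C_k$. By Corollary~\ref{cor:zak}~(2) with $b=0$, the $C_k$ increase strictly until they reach $X$. By the first paragraph, if $Z$ meets $C_{k+1}$ then it meets $C_k$. Hence $Z$ meets $C_1$.

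(2) Put $\theta=c_i(\sF)$. Let $T$ be a component of $Z\times_XU$, and $Z_T\subset X$ its locus. The number $b=\dim\cU-i$ is at least $n$, and $\theta_\sigma$ is numerically trivial. So \eqref{eq:family} gives
\[
\sum_{k=0}^b\theta\,H^kH_\sigma^{b-k}=\bar\theta\,(H^{b+1}-H_\sigma^{b+1})=0.
\]
All terms on the left are nonnegative, so $\theta\,(H+H_\sigma)^b=0$. As $\cU\to X\times Z$ is generically finite, $\theta$ vanishes on its image, and hence on $Z_T$.

If $\codim Z<l-q$, then $Z_T=X$ for some $T$ by (1). If $i<l-q$, then $\dim Z_T\ge l-1\ge q+i$ for every $T$. In that case we repeat the argument along chains of lines until we reach $X$.
\end{proof}

\subsection{Divisors on $M_x$}

\begin{proposition}\label{prop:barth}
Assume $2l\ge n+5$, and let $\theta$ be the class of a cycle of codimension two. For general $z\in X$ there is $\kappa\in\bQ$ such that $\bar\theta\equiv\kappa\tau$ on $M_z$.
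\end{proposition}

\begin{proof}
Take general members $\ell_1$, $\ell_2$ of two components of $M_z$, possibly the same, and general points $x\in\ell_1$, $x'\in\ell_2$. This is a general point of a component $\mathcal C$ of the space of such chains, and $\dim\mathcal C=n+2l-2$. Write $H_z$, $H'$, $\theta'$ for the pullbacks by $z$ and $x'$, and $\bar\theta_1$, $\bar\theta_2$ for the classes attached to the two lines. Put $D=\bar\theta_2-\bar\theta_1$. When $x$ is fixed, \eqref{eq:family} gives
\begin{equation}\label{eq:D}
DH_z=\bar\theta_2H'-\theta'.
\end{equation}
The fiber of $\mathcal C\to X\times X$ over $(x,x')$ has dimension $b\ge2l-2-n\ge3$, and its components are numerically equivalent. Let $\kappa$ be the ratio $\bar\theta_2H_z^{b-1}/H_z^b$ on it. By \eqref{eq:D}, $\kappa$ is unchanged if the two lines are exchanged. So it suffices to prove $\bar\theta\cdot\nu=\kappa\,\tau\cdot\nu$ for every irreducible curve $\nu\subset M_z$ through $\ell_2$; such curves span $N_1$ of the component.

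On the ruled surface over $\nu$, choose an irreducible curve $C$ through $x'$ which misses the preimage of $z$. Moving $(\ell_2,x')$ along $C$ gives a section $\widetilde C$ of $\mathcal C\times_{X\times X}(\{x\}\times C)\to C$. Let $\mathcal V$ be a component of this space containing $\widetilde C$. It has dimension $b+1$, and $\theta'=H'^2=0$ on it. Put $A=H_z+H'$. From \eqref{eq:D} and $b\ge3$ we get
\[
(D-\kappa H')A^b=0,\qquad (D-\kappa H')^2A^{b-1}=0\quad\text{on }\mathcal V.
\]
The class $A$ is the pullback of an ample class by the map $\mathcal V\to X\times C$ given by $z$, which is finite over the image of $\widetilde C$. So $\widetilde C$ lies on an irreducible surface cut out by $b-1$ multiples of $A$. The Hodge index theorem on this surface gives $(D-\kappa H')\cdot\widetilde C=0$. On $\widetilde C$ we have $\bar\theta_1=0$ and $H'\equiv\tau$, and the assertion follows.
\end{proof}

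\section{Comparison theorem}\label{sect:comp}

By Section~\ref{sect:pre} we may work from now on in the following situation.

\begin{setting}\label{set}
$(X,\sE)$ is a Mukai pair of non-split type with $\rho_X=1$ and $n/2<r\le n-3$.
\end{setting}

By Theorem~\ref{thm:tools}~\ref{t:AW01} we have $l>r$, so Section~\ref{sect:lines} applies. Put
\[
c=l-r\ge1,\qquad m=r-c-1.
\]
The inequality $n\le2r-1$ reads $q\le m+1$, or equivalently $l-q\ge2c$.

Let $\pi\colon W=\bP(\sE)\to X$ be the projection and $\xi$ the tautological class, so that $-K_W=r\xi$. Let $\varphi\colon W\to Y$ be the other elementary contraction. It is supported by $L=\xi-tH$ for a rational $t>0$, and the $\bQ$-twisted bundle $\sF=\sE\langle-tH\rangle$ is nef. Let $d$ be the largest integer such that $c_d(\sF)$ does not vanish on $X$.

A \emph{lift} of a line $\ell$ is a section of $\pi$ over $\ell$ of $\xi$-degree one. The lifts of $\ell$ form a projective space $\Pi_\ell$ of dimension at least $m$, which embeds linearly in each $\pi$-fiber over $\ell$. Some family of lifts has a locus which dominates $X$. This is clear if $m\ge0$. If $m=-1$, then $X\simeq\bP^n$, and it follows from \cite[Chapter~I, Theorem~3.2.1]{OSS80} because $\sE(-2)$ is not trivial. In particular $t\le1$ and $d\ge1$.

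\begin{theorem}\label{thm:comp}
In Setting~\ref{set}, $t=1$ and $\varphi$ is of fiber type.
\end{theorem}

\subsection{Fibers of $\varphi$}

\begin{lemma}\label{lem:two}\hfill
\begin{enumerate}
\item Let $C\to X$ be a morphism from a smooth projective curve. Two distinct sections of $W\times_XC\to C$ contracted by $\varphi$ are disjoint, and the ruled surface they span maps to a curve in $Y$.
\item An $n$-dimensional component of a $\varphi$-fiber is a section of $\pi$. If one exists, then $t=1$ and $H$ is an integral class.
\item If $\varphi$ is birational, then $\Exc(\varphi)$ meets each $\pi$-fiber in a linear subspace.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On the surface $L^2=0$, since otherwise both sections would be negative curves. Hence both are numerically equivalent to $L$.

(2) Pull the component back to a normal Galois cover of $X$ dominating it. By (1) it becomes a union of disjoint sections. So it is \'etale over the simply connected $X$. The corresponding quotient line bundle of $\sE$ has class $tH$, and its degree $t$ on a line is an integer.

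(3) Let $w_1\ne w_2$ be points of $\Exc(\varphi)$ over the same point of $X$. The $\varphi$-fibers $F_i\ni w_i$ have dimension at least $r$ at these points. So $F_1\times_XF_2$ contains a curve through $(w_1,w_2)$, and (1) applies.
\end{proof}

When $t=1$ and $H$ is integral, $\sF$ is a vector bundle, and we can write
\begin{equation}\label{eq:split}
\sF=\sF_0\oplus\cO^{\oplus r-k},\qquad H^0(\sF_0^*)=0.
\end{equation}
Indeed, a nonzero map from a nef bundle to $\cO$ is surjective with nef kernel \cite[Proposition~1.2]{CP91}. Here $H^1$ of the kernel is zero, by Kodaira vanishing on its projectivization.

For an irreducible closed $R\subset W$, let $F_R$ be a component of a general fiber of $\varphi|_R$, and put $e_R=n-\dim F_R$.

\begin{lemma}\label{lem:R}
Either $c_d(\sF)$ vanishes on $\pi(F_R)$, or $d+e_R\le\codim R$. The inequality holds if $e_R<c$, and also if $d\le c$ and $\dim F_R\ge r$.
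\end{lemma}

\begin{proof}
Put $a_i=\pi_*(L^i\cdot R)$ and $b=\dim\varphi(R)=e_R+r-1-\codim R$. Then $a_i\equiv0$ for $i>b$, and $a_b$ is numerically a positive multiple of $\pi(F_R)$. The Grothendieck relation gives $\sum_j(-1)^jc_j(\sF)a_{i-j}=0$ for $i\ge r$. If $d+e_R>\codim R$, we may take $i=b+d$ and obtain $c_d(\sF)a_b\equiv0$. The last assertion follows from Proposition~\ref{prop:join}~(2), since $n-c+1=q+r$ and $r\ge q+c$.
\end{proof}

\begin{lemma}\label{lem:BG}
If $\varphi$ is birational, then $d\ge\codim\Exc(\varphi)$.
\end{lemma}

\begin{proof}
We adapt the argument of Bloch and Gieseker (see \cite[Section~8.2]{Laz04}). Put $\epsilon=\codim\Exc(\varphi)$. Then $\epsilon\le r$ by Theorem~\ref{thm:tools}~\ref{t:IW}. Let $W'$ be the preimage of a general complete intersection of dimension $\epsilon$ in $X$, and $W'\to Y'$ the birational contraction given by $L$.

By the decomposition theorem \cite{BBD82}, $H^*(W')$ is the direct sum of $IH^*(Y')$ and a module which restricts to zero off the exceptional locus. That restriction is injective in degrees below $2\epsilon$, so $H^{2\epsilon-2}(W')=IH^{2\epsilon-2}(Y')$. By the hard Lefschetz theorem, $L^{r-\epsilon+1}$ is injective on this space. But if $c_\epsilon(\sF)$ vanished on $X$, then $L^{r-\epsilon+1}$ would annihilate the nonzero class $\sum_{i<\epsilon}(-1)^ic_i(\sF)L^{\epsilon-1-i}$.
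\end{proof}

\subsection{Loci of lifts}
Every component of the space of rational curves of $\xi$-degree one is unsplit, and has dimension at least $\dim W+r-3$.

\begin{lemma}\label{lem:lifts}
Let $R$ be the locus of an irreducible family of lifts of dimension at least $\dim W+r-3-b$. Assume $\pi(R)=X$ and $\epsilon=\codim R>b$. Then the tangent vectors of the members through a general $w\in R$ span a subspace of dimension at least $n-c+\epsilon-b$ in $T_{\pi(w)}X$. If $t=1$, then
\[
d+e_R\le\epsilon\le c+b-e_R.
\]
\end{lemma}

\begin{proof}
These members give a subvariety of $M_{\pi(w)}$ of codimension at most $c+b-\epsilon\le c-1$, so Corollary~\ref{cor:zak}~(2) applies. If $t=1$ they lie in $F_R$, which is smooth at $w$. Hence $e_R\le c+b-\epsilon<c$, and we conclude by Lemma~\ref{lem:R}.
\end{proof}

\begin{lemma}\label{lem:three}
Let $R$ be the locus of a component of the space of rational curves of $\xi$-degree one, whose members are contracted neither by $\pi$ nor by $\varphi$. Let $F$ be a component of a non-trivial $\varphi$-fiber which meets $R$.
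\begin{enumerate}
\item We have $\dim F+r-1\le\dim\pi(R)$.
\item If the members are lifts and $\pi(R)=X$, then $R\ne W$ and $\dim F+r-1+q\le n$. Moreover $\xi\equiv H$ on a subvariety of $W$ of dimension at least $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\xi-sH$ be trivial on the family. It is positive on the $\pi$-fibers and negative on the $\varphi$-fibers. Let $\mathcal R\subset R\times R$ be an irreducible closed set of pairs joined by chains of members, dominating the first factor. On a curve in $\mathcal R$ the two pullbacks of $D$ have the same degree. Hence the map $\mathcal R\cap(F\times W)\to X$, $(w_1,w_2)\mapsto\pi(w_2)$, is finite, and
\[
\dim F+\dim\mathcal R-\dim W\le\dim\pi(R).
\]
The pairs lying on a single member give $\dim\mathcal R\ge\dim W+r-1$. This proves (1).

By (1), $\dim F\le r$, so $\Exc(\varphi)$ has codimension at most one. If $R=W$, the rational quotient by the family is given by a linear system without fixed components, whose class is a positive multiple of $D$. This is impossible, as $\Exc(\varphi)$ lies in its base locus. So $\epsilon=\codim R\ge1$. By Lemma~\ref{lem:lifts}, a general fiber of the rational quotient of the normalization of $R$ has dimension at least $n-c+\epsilon=r-1+q+\epsilon$. On this fiber $\xi\equiv H$. The associated equivalence relation has dimension at least $\dim W+r-1+q$, which gives (2).
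\end{proof}

\subsection{Proof of Theorem~\ref{thm:comp}}
The following observation is in the spirit of Tango \cite{Tan74}. Suppose that $\varphi$ is of fiber type, and put $e=e_W\le n+1-r$. Then $s_i(\sF)\equiv0$ for $i>e$, and $s_e(\sF)$ is a positive multiple of the image of a general fiber. Define
\[
u(z)=\sum_i\frac{c_i(\sF)H^{n-i}}{H^n}(-z)^i,\qquad
v(z)=\sum_iv_iz^i=\sum_i\frac{s_i(\sF)H^{n-i}}{H^n}z^i.
\]
These polynomials have degrees $d$ and $e$. If $X$ is $\bP^n$ or a quadric of odd dimension, then $uv\equiv1\bmod z^{n+1}$. Therefore
\begin{equation}\label{eq:tango}
d=r,\qquad e=n+1-r,\qquad uv=1+\kappa z^{n+1}\ \text{ with }\kappa\ne0.
\end{equation}
In particular the roots of $uv$ are simple and have the same absolute value.

\begin{step}
\emph{Suppose that $t<1$ and $\varphi$ is of fiber type.} By Lemma~\ref{lem:three}~(2), $2r-2+q\le n$. So $q=0$, or $q=1$ and $n$ is odd, and \eqref{eq:tango} holds. Also $L\equiv(1-t)H$ on a subvariety of dimension at least $r$. By the Grothendieck relation, $1-t$ is a reciprocal root of $u$. So the sum of the $r$ reciprocal roots is at most $r(1-t)$. But this sum is $l-rt=c+r(1-t)$, a contradiction.
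\end{step}

\begin{step}
\emph{Suppose that $t<1$ and $\varphi$ is birational.} Let $R$ be a component of $\Exc(\varphi)$ of least codimension $\epsilon$. We have $e_R>0$ by Lemma~\ref{lem:two}, so $e_R\ge c$ by Lemmas~\ref{lem:R} and \ref{lem:BG}. Theorem~\ref{thm:tools}~\ref{t:IW} now gives $1\le\epsilon\le q$. As non-trivial fibers have dimension at least $r$, Lemma~\ref{lem:three} shows that no lift meets $\Exc(\varphi)$.

Thus in each $\pi$-fiber $\Exc(\varphi)$ misses a linear space of dimension $m$, and so has dimension at most $c-1$. On the other hand, $\dim R-n\ge r-1-q\ge c-1$. By Lemma~\ref{lem:two}~(3), $R=\bP(\sE')$ for a quotient bundle $\sE'$ of rank $c$. Since $R$ misses all lifts, $\sE|_\ell\simeq\cO(2)^{\oplus c}\oplus\cO(1)^{\oplus r-c}$ for every line, and the first summand maps isomorphically to $\sE'|_\ell$. By Theorem~\ref{thm:tools}~\ref{t:AW01}, $\sE'$ is a sum of line bundles of class $2H$. Then $L$ is ample on $R$, a contradiction.
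\end{step}

\begin{step}
\emph{Suppose that $t=1$ and $\varphi$ is birational.} All lifts lie in $\Exc(\varphi)$, so $d\le c$ by Lemma~\ref{lem:lifts}. For $R$ as in Step~2, Lemmas~\ref{lem:R} and \ref{lem:BG} give $e_R=0$ and $\codim R=d$. So $R$ is swept out by sections of $\pi$, and $\sF_0$ in \eqref{eq:split} has rank $d$.

The bundle $\sF_0$ is nef and big. If it were not ample, $\bP(\sF_0)$ would have a birational contraction of length at least $r$. A non-trivial fiber would have dimension at least $r$, and $\sF_0$ would have a trivial quotient on it. Then $c_d(\sF)$ would vanish on its image, contrary to Proposition~\ref{prop:join}~(2).

Hence $(X,\sF_0\oplus\cO(H)^{\oplus r})$ is a Mukai pair of non-split type, of rank at least $r+2>n/2+1$. By the induction hypothesis its bundle is $T_{\bP^n}$. This is absurd, because $T_{\bP^n}$ is indecomposable. \qed
\end{step}

From now on $F=\varphi^{-1}(y)$ is a general fiber, and $f=n-e$ is its dimension. On $F$ the class $H\equiv\xi$ is integral and $-K_F=rH$. Thus $f\ge r-1$, with equality only for $F\simeq\bP^{r-1}$. By Lemma~\ref{lem:R}, $c_d(\sF)$ vanishes on $\pi(F)$.

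\section{Case $l_X\ge n$}\label{sect:PQ}

\begin{proposition}\label{prop:PQ}
In Setting~\ref{set}, $q\ge2$.
\end{proposition}

\begin{proof}
Otherwise $X$ is $\bP^n$ or $\bQ^n$. Computing $c(T_W)$ on $F$ in two ways gives $s(\sF)|_F=c(T_X)/c(T_F)$. We claim that $F$ is a linear $\bP^{r-1}$, and that the roots of $v$ are simple and have the same absolute value.

By \eqref{eq:tango} we need only consider a quadric of even dimension. As $c_d(\sF)s_e(\sF)\equiv0$, either $d+e=n+1$ or $d=e=n/2$. In both cases $f=e=r-1$. The number $c_e(\sF)\cdot F$ is the coefficient of $z^e$ in $(1-2z)/(1-z)^{e+1}$, which is zero. Hence $c_{e+1}(\sF)s_{e-1}(\sF)=c_e(\sF)s_e(\sF)=0$, and so $d=e$. Since $uv\equiv1\bmod z^n$, the claim follows.

Thus $e=n+1-r\ge4$. If $\mu$ is the absolute value of the reciprocal roots of $v$, then
\[
v_e=\mu^e,\qquad v_{e-1}=\mu^{e-2}v_1.
\]
If $X\simeq\bP^n$, then $v\equiv(1+z)^e\bmod z^e$. So $\mu=1$ and $v_1=e$. This forces all the roots to coincide, a contradiction.

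If $X\simeq\bQ^n$, then $v\equiv(1+z)^{e+1}/(1+2z)\bmod z^e$. So $v_1=e-1$ and $v_{e-1}=\lceil e/2\rceil$. Hence $\mu<1$ and $\mu^2$ is rational. As $2v_e=s_e(\sF)H^{n-e}$ is an integer, $\mu^e=1/2$. This is impossible for $e\ge3$.
\end{proof}

\section{Case $l_X<n$: the general fiber and spannedness}\label{sect:fiber}

We now have $2\le q\le m+1$. A prime divisor of $W$ which does not dominate $Y$ is the pullback of a Cartier divisor. It follows that $Y$ is factorial, that no divisor maps into a subset of codimension two, and that $\varphi$ is smooth outside a subset of codimension two. Also $Y$ has rational singularities. We write $\lambda$ for a line in a $\pi$-fiber.

\subsection{The normal bundle of $F$}
The next proof follows Kebekus's treatment of cuspidal curves \cite{Keb02}.

\begin{lemma}\label{lem:unram}
The morphism $\pi|_F$ is unramified.
\end{lemma}

\begin{proof}
Otherwise there is an irreducible projective family $\cU\to T$ of lines $\lambda$, with a section $\sigma$ along which $\varphi|_\lambda$ is ramified, such that $\varphi\circ\sigma\colon T\to Y$ is surjective and generically finite. Embed $Y$ in a projective space. A general hyperplane cuts out a divisor on the affine line $\lambda\setminus\sigma$. Because of the ramification, its barycenter does not depend on the hyperplane. The barycenters form a section $\sigma'$ disjoint from $\sigma$.

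A general point of $\cU$ lies on a curve contracted in $Y$. Base change to this curve gives a ruled surface with a third section $\sigma''$, where $L\cdot\sigma''=0<L\cdot\sigma$. If $L^2>0$, then $\sigma''$ is negative, so it is one of the two disjoint sections. If $L^2=0$, then $L\equiv\sigma''$ and there is no negative section, so $\sigma\equiv\sigma'\equiv L$ and $L\cdot\sigma=0$. Both are absurd.
\end{proof}

Let $N$ be the normal bundle of $F\to X$, and put $\Omega=\Omega_\pi|_F$. We have exact sequences
\[
0\to N^*\to T_y^*Y\otimes\cO_F\to\Omega\to0,\qquad 0\to\Omega\to\sF|_F\to\cO_F\to0.
\]
So $N$ and $\Omega$ are spanned, with first Chern class $cH$. Let $Z$ and $Z'$ be connected components of general fibers of
\[
\bP(N)\to\bP(T_yY)\qquad\text{and}\qquad\bP(\Omega)\to\bP(T_y^*Y)
\]
over their images, respectively. Both embed in $F$, and each is a point or a Fano manifold with $-K=(m+1)H$.

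The bundle $N^*\subset\Omega_X|_F$ has a nowhere vanishing section on $Z$. So $\dim Z\le q$ by Theorem~\ref{thm:tang}. The class $c_i(\sF)$ restricts to $s_i(N)$, so it vanishes on $\pi(F)$ exactly when $i>f-\dim Z$. Therefore
\begin{equation}\label{eq:de}
d+e\ge n+1-\dim Z\ge l,\qquad\text{and in particular}\quad d\ge c.
\end{equation}

Let $x\in X$ be general. On the universal family over $M_x$ we have $H\equiv\sigma+\tau$, so $\sF$ becomes a vector bundle, trivial along $\sigma$. Put
\[
\sG=R^1p_*\sF^*(-\sigma),
\]
a bundle of rank $c$ on $M_x$. By the connecting homomorphism, a point $w\in\pi^{-1}(x)$ defines a section $s_w$ of $\sG$, up to a scalar. Its zero scheme $M_w$ parametrizes the lifts through $w$, and $s_w$ is transversal at $\ell$ exactly when the lift is free. For general $w$, therefore, $M_w$ is the smooth $(r-2)$-dimensional space of lines of $F$ through $w$.

For such $w$ and $\alpha\in N_w^*$, the section $\hat\alpha$ vanishes on $M_w$. Let $S_{w,\alpha}$ be the zero scheme of $\dd\hat\alpha\in H^0(M_w,\sG^*(\tau))$. Its expected dimension is $m-1$. Serre duality identifies $\sG^*(\tau)$ with $p_*\Omega(-\sigma)\simeq R^1p_*N^*(-\sigma)$, and $\dd\hat\alpha$ with the obstruction to extending $\alpha$ to a section of $N^*|_\ell$. So $S_{w,\alpha}$ is the scheme of lines through $(w,\alpha)$ in the fiber of $\bP(N)\to\bP(T_yY)$.

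\begin{lemma}\label{lem:generic}
The sections $s_w$ span $\sG$ at a general point of each component of $M_x$. If $d>c$, then the lifts of the general lines of any one family sweep out $W$.
\end{lemma}

\begin{proof}
The first assertion says that $\dim\Pi_\ell=m$ for general $\ell$. Let $R$ be the locus of the lifts of such lines. If $R=W$, a general lift is free, so the family has the expected dimension and $\dim\Pi_\ell=m$. Otherwise Lemma~\ref{lem:lifts} and \eqref{eq:de} give $\codim R=d=c$, and again $\dim\Pi_\ell=m$.
\end{proof}

The next lemma is a version of Landman's parity theorem (cf.\ \cite{Ein86}).

\begin{lemma}\label{lem:Z}
$Z$ is not a point. Hence $Z\simeq\bP^m$ or $\bQ^{m+1}$, with $H=\cO(1)$.
\end{lemma}

\begin{proof}
If $Z$ is a point, then \eqref{eq:de} gives $d=r$ and $F\simeq\bP^{r-1}$. By Lemma~\ref{lem:generic}, a general line $\ell$ through $x$ lies in a general $F$. A general $\alpha\in H^0(\Omega_X|_\ell)\simeq\mathbb C^q$ annihilates the ample bundle $T_F|_\ell$, so $\ell\in S_{w,\alpha}$. Since $S_{w,\alpha'}$ is empty for general $\alpha'\in N_w^*$, the dimension of $S_{w,\alpha}$ at $\ell$ exceeds $m-1$. By Corollary~\ref{cor:zak} it equals $m=q-1$. The contact locus of a general tangent hyperplane to the variety of tangents is linear. So these lines sweep out a linear subspace $P\simeq\bP^q$ of $F$, and $\alpha$ lifts $P$ to $T^*X$.

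The pairs $(x,\alpha)$ obtained in this way fill a variety of dimension $n+(l-2+q)-(q-1)=2n-q$. So the sections of $N_{P/T^*X}$ span a subsheaf of rank at least $2n-2q$. They lie in the kernel of the surjection $N_{P/T^*X}\to\Omega_P$ given by the symplectic form. This kernel has rank $2n-2q$ and degree zero, so it is trivial. It follows that $\ch_2(T_X|_P)=\ch_2(T_P)$, that is, $c_1(N_{P/X})^2=2c_2(N_{P/X})$. But $q\ge2$, and $c_1(N_{P/X})=l-q-1=2c-1$ is odd.
\end{proof}

\subsection{Lines on $Y$}
Put $C_y=\varphi(\pi^{-1}\pi(F))$. The number $f-\dim Z'$ is the largest $i$ with $s_i(\sF)s_e(\sF)\not\equiv0$. So $C_y$ has dimension $r-1+f-\dim Z'$, and its codimension in $Y$ is
\[
h=\dim Z'+2e-n.
\]
Note that $e$, $\dim Z'$ and $h$ depend only on the Chern classes of $\sF$.

\begin{proposition}\label{prop:h}
We have $h\le1$ and $-K_Y\cdot\lambda\ge\dim Y+1-h$. If $h=1$ and $\dim Z'>0$, then:
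\begin{enumerate}
\item $Z'\simeq Z$, $c$ is even, and $F$ satisfies the assumptions of Section~\ref{sect:lines}.
\item For general $\lambda\subset\pi^{-1}(x)$, the bundle $\Omega_Y|_\lambda$ has a nonzero section. Its image $\alpha\in H^0(\Omega_W|_\lambda)=T_x^*X$ is such that $\hat\alpha$ has a Hessian of rank $2c$ at the lines of $Z'$ through $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
The morphism $\varphi$ is smooth along a general $\lambda$, so $T_Y|_\lambda$ is nef. Its ample part has rank at least $\dim C_y$ and contains $T_\lambda$. This proves the inequality for $-K_Y\cdot\lambda$. If $Z'$ is a point, then $h=e-f\le1$.

Assume $h\ge1$ and $\dim Z'>0$. The differential of $\bP(\Omega)\to\bP(T_y^*Y)$ gives
\begin{equation}\label{eq:NZ}
0\to N_{Z'/F}\to N|_{Z'}\to\cO^{\oplus h}\to0.
\end{equation}
So $\dim Z'\le q$ by Theorem~\ref{thm:tang}, and $Z'\simeq\bP^m$ or $\bQ^{m+1}$. Since $Z'\ne F$ we have $e\ge2$, and hence $2r\ge f+3$. Then $\rho_F=1$ by \cite{Wis90}, and Section~\ref{sect:lines} applies to $F$ with $q_F=f+1-r$.

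We have $\dim Z'=f-e+h>q_F$; in the case $e=r$ this holds because $q_F=0$. So Theorem~\ref{thm:tang} for $F$ gives $H^0(\Omega_F|_{Z'})=0$. Consequently
\[
A:=H^0(\Omega_X|_{Z'})=H^0(N^*|_{Z'})
\]
has dimension $h$, and its nonzero elements vanish nowhere.

The lines $\lambda$ are parametrized by a Grassmann bundle over $X$, and $Z'$ is also a general fiber of the contraction of this bundle induced by $\varphi$. In other words, we have a map $Z'\times\lambda\to W$, and the same $Z'$ serves for the fibers $F$ through all general $w\in\lambda$. For $w\ne w'$ in $\lambda$, the intersection $S'=M_w\cap M_{w'}$ is transversal, and is the space of lines of $Z'$ through the point $\lambda$. It has dimension $m-1$ and degree $\deg Z'$.

Let $0\ne\alpha\in A$. It annihilates $T_F$ for general $w\in\lambda$, so it comes from a section of $\Omega_Y|_\lambda$.

We claim $\dim Z\le\dim Z'$. We may assume $\dim Z=m+1=q$. The fibers $Z_w$ of $\bP(N)\to\bP(T_yY)$ through the points $(w,\alpha)$ lie in a projective subvariety of $W\times_Y\lambda$, on which $\alpha$ defines a section of $\Omega_X$. By Theorem~\ref{thm:tang} their images in $X$ do not move near $x$. So $Z_w\times_XZ_{w'}$ has dimension $m+1$ at $(w,w')$ for some $w\ne w'$. By Lemma~\ref{lem:two}~(1), $\dim Z'\ge m+1$, as claimed.

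For general $w\in\lambda$, the scheme $S_{w,\alpha}$ has pure dimension $m-1$. Indeed, by Corollary~\ref{cor:zak} a larger component would be a component of the locus $\hat\alpha=\dd\hat\alpha=0$. It would then be the same for infinitely many $w$, and would lie in $S'$. Hence $S_{w,\alpha}$ has the same degree as a general zero scheme $S_{w,\alpha'}$, namely $\deg Z\le\deg Z'$. Since it contains $S'$, we get $S_{w,\alpha}=S'$ as schemes, and $Z\simeq Z'$.

Near a point $\ell\in S'$ the components of $s_w$ and $s_{w'}$ are part of a coordinate system. The section $\hat\alpha$ vanishes on the zero locus of every member of the pencil they span. So its quadratic part is $\omega_\alpha(s_w,s_{w'})$ for an alternating form $\omega_\alpha$ on $\sG_\ell$. The equality $S_{w,\alpha}=S'$ says that $\omega_\alpha$ is nondegenerate. Thus $c$ is even, and the Pfaffian of $\omega_\alpha$ has no zero on $A\setminus\{0\}$. This forces $h=1$.
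\end{proof}

\begin{proposition}\label{prop:span}
The class $H$ is integral, $(Y,L)$ is a projective space or a quadric, and $\sF$ is spanned. If $f=r-1$, then $\rank\sF_0\le c+1$.
\end{proposition}

\begin{proof}
Put $j=-K_Y\cdot\lambda\ge\dim Y$. Once $H$ is integral, $L$ is Cartier on $Y$. Theorem~\ref{thm:tools}~\ref{t:KO} then describes $Y$ and shows that $\sF$ is spanned.

\emph{Case $f=r-1$.} Let $\ell$ be a general line of $F$. A line $\lambda\subset\Pi_\ell$ gives a map $\ell\times\lambda\to W$ on which $\xi=\cO(1,1)$. Using the projective bundle $\pi$, we find that $\ch_2(T_W)$ has degree $r-l$ on this surface. If the surface met only $\varphi$-fibers of dimension $r-1$, then $\varphi$ would also be a projective bundle near it, and the degree would be $r-j$ (cf.\ \cite[Lemma~2.7]{RZ26}). But $j\ge n>l$.

So the lifts lying in larger fibers contain a divisor of $\Pi_\ell$. As $\ell$ varies, they give a family of dimension at least $\dim W+r-4$. Its locus $R$ dominates $X$ and has codimension at least two. Lemma~\ref{lem:lifts} with $b=1$, together with $d\ge c$, gives $e_R=0$ and $\codim R\le c+1$. Both assertions now follow from Lemma~\ref{lem:two}~(2).

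\emph{Case $f\ge r$.} We first show that every rational curve on $X$ has integral $H$-degree. A counterexample $C$ of least degree moves in an unsplit family, so $-K_X\cdot C\le n<2r$ by Theorem~\ref{thm:tools}~\ref{t:CMSB}. Hence $\pi$ has a section over $C$ of $\xi$-degree one, and $H\cdot C<1$ because $L$ is nef. The deformations of $C$ therefore do not cover $X$. Lemma~\ref{lem:three}~(1) gives $f+r-1\le n-1$, a contradiction.

By \cite{GHS03}, every rational curve through $y$ lifts to $W$, and so has integral $L$-degree. Thus the deformations of $\varphi(\lambda)$ through $y$ form a proper family of dimension $j-2$. If $j>\dim Y$, they cover $Y$, and $L=\cO(1)$ on a projective space by Theorem~\ref{thm:tools}~\ref{t:CMSB}.

Let $j=\dim Y$. Then $h=1$ and $j=r-1+e\le2r-2$. The polynomial $\chi(Y,zL)=\chi(W,zL)$ vanishes at $z=-1,\dots,-(r-1)$, and is symmetric up to sign under $z\mapsto-j-z$. So its roots are $-1,\dots,-(j-1)$ and $-j/2$. Since $\chi(\cO_Y)=1$, we get $L^j=2$. Hence the Cartier divisor $C_y\equiv\kappa L$ has degree $2\kappa$, where $\kappa=C_y\cdot\lambda$ is a positive integer.

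Choose a complete family of lines $\lambda$ with a marked point on $F$ which maps generically finitely onto $C_y$, say with degree $\nu$. On it $L\equiv\sigma+\tau$, and by Lemma~\ref{lem:unram} the scheme-theoretic preimage of $y$ has $\sigma$ as a connected component. Therefore
\[
\nu\mult_yC_y\ge\tau^{j-2}=\nu\deg C_y=2\nu\kappa.
\]
We now differentiate, as in \cite{EKL95} (cf.\ \cite{DH17}). On a general $\lambda$ through $y$, the differential of the equation of $C_y$ is a nonzero section of $\Omega_Y|_\lambda\otimes\cO(\kappa)$. It vanishes to order at least $2\kappa-1$ at $y$. As $T_Y|_\lambda$ is nef, $2\kappa-1\le\kappa$. So $\kappa=1$, and $L$ is integral.
\end{proof}

\section{Case $l_X<n$: the classification}\label{sect:class}

\begin{lemma}\label{lem:wci}
We have $q\ge3$, and hence $m\ge2$. If $q=3$, then $X$ is a linear section of $\Gr(2,6)$ or $\OG(4,9)$.
\end{lemma}

\begin{proof}
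The index of $X$ is $n+1-q$. By Theorem~\ref{thm:tools}~\ref{t:FM} it suffices to show that $X$ is not a weighted complete intersection. Put $i=f-\dim Z+1\le\min\{d,f\}$. As $\sF$ is spanned and $i\le d$, the class $c_i(\sF)$ does not vanish on $X$, while $c_i(\sF)s_e(\sF)\equiv0$. On a weighted complete intersection, all rational classes outside the middle degree are multiples of powers of $H$. This forces $i=e=n/2$. Then $\dim Z=1$ and $n\le2r-2$, so $q\le m\le1$, a contradiction.
\end{proof}

With $\sF_0$ and $k$ as in \eqref{eq:split}, put $V=H^0(\sF_0)$ and define $\sP$ by
\[
0\to\sF_0^*\to V^*\otimes\cO_X\to\sP\to0.
\]
This gives a finite morphism $\iota\colon X\to\Gr(k,V^*)$. The variety $Y$ is a cone over the image $Y_0\subset\bP(V)$ of $\bP(\sF_0)$, which has dimension $k-1+e$. We identify points of $Y_0$ with vectors of $V^*$ up to scalars.

On $M_x$ we have $\sG=p_*\sP(-\sigma)$, and by Serre duality $\sG^*(\tau)$ is the corresponding bundle for $\sP$. Vectors $y\in\sF_{0,x}^*$ and $\eta\in\sP_x^*$ give a covector $y\otimes\eta$ on $X$, and
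\begin{equation}\label{eq:pair}
\widehat{y\otimes\eta}=\langle s_y,s_\eta\rangle.
\end{equation}
If $c\ge2$, then $2l\ge n+5$. In that case the Grothendieck--Riemann--Roch theorem and Proposition~\ref{prop:barth} give rational numbers $\gamma$, $\kappa$ with
\begin{equation}\label{eq:gamma}
c_1(\sG)\equiv\gamma\tau,\qquad -K_{M_x}\equiv\kappa\tau.
\end{equation}

We will identify $X$ as follows. Suppose that $\iota$ maps $X$ onto a Grassmannian or a spinor variety of index $l$, and pulls $\cO(1)$ back to $H$. Then $\iota$ is \'etale, hence an isomorphism. Similarly, if $\iota$ is birational onto a hyperplane section with anticanonical bundle $\cO(l)$, then its conductor is trivial and it is again an isomorphism.

By Proposition~\ref{prop:h} there are three cases.

\subsection{Case $\dim Z'=0$}

\begin{proposition}\label{prop:I}
If $Z'$ is a point, then $X$ is $\Gr(2,r+1)$ or a hyperplane section of $\Gr(2,r+2)$, and $\sF_0\simeq\sS^*$.
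\end{proposition}

\begin{proof}
Here $f\le e$, so $F\simeq\bP^{r-1}$ and $M_w\simeq\bP^{r-2}$. A general $S_{w,\alpha}$ is $\bP^{m-1}$ or $\bQ^{m-1}$. By adjunction its anticanonical class is $m\tau+c_1(\sG)$. So $\sG|_{M_w}$ has nonpositive degree. If $c\ge2$, then $\gamma\le0$ in \eqref{eq:gamma}, and $\sG$ is trivial by Lemma~\ref{lem:generic}. This is impossible, since $M_w$ is nonempty of codimension $c$.

Hence $c=1$, and $k=2$ by Proposition~\ref{prop:span}. The morphism $\iota$ embeds $F$ linearly in the space of lines of $\bP(V)$ through $y$, so $C_y$ is a linear space. If $e=r-1$, then $h=0$, $Y_0=\bP^r$, and $\iota$ is onto $\Gr(2,r+1)$. If $e=r$, then $C_y$ is a divisor of degree one on the factorial variety $Y$, so $Y$ is not a quadric. Thus $Y_0=\bP^{r+1}$, and $F$ is a hyperplane in the $\bP^r$ of lines through $y$. So $\iota_*[X]$ is the hyperplane class of $\Gr(2,r+2)$.
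\end{proof}

\subsection{Case $\dim Z'>0$ and $h=1$}

\begin{proposition}\label{prop:II}
In this case $X$ is $\OG(4,9)$, a hyperplane section of it, or $\OG(5,11)$, and $\sF_0\simeq\sS^*$ or $\sQ$.
\end{proposition}

\begin{proof}
We use Proposition~\ref{prop:h} throughout. We have $\dim Z=\dim Z'=n+1-2e$. So $e\le r-1$, and $k\ge d\ge e$ by \eqref{eq:de}.

\setcounter{step}{0}
\begin{step}
\emph{$Y_0$ is a smooth quadric.} Since $\Omega_Y|_\lambda$ has a section, $Y_0$ is a quadric. Its form $\beta\colon V^*\to V$ maps $\sF_0^*$ to $\sP^*$, and so induces $\omega\colon\sG\to\sG^*(\tau)$. Write $y\wedge y'$ for the covector $y\otimes\beta y'$. If $y$ and $y'$ span $\lambda$, this is the covector $\alpha$ of Proposition~\ref{prop:h}. By \eqref{eq:pair}, $\omega$ is generically invertible on some component of $M_x$.

Suppose that, for general $x$, the space $\sF_{0,x}^*$ contains a nonzero $v\in\ker\beta$. Then $s_v=0$ on that component. By Corollary~\ref{cor:zak}~(2) with $b=0$, the fiber over a general such $v$ has dimension $n$. This contradicts $H^0(\sF_0^*)=0$. Hence $2k\le\rank\beta$. As $\dim V=k+e+1$, we get $e\le k\le e+1-\dim\ker\beta$.

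If $\beta$ is degenerate, then $k=d=e$ and $\ker\beta=\mathbb Cv$. The map $\sP\to\sF_0$ induced by $\beta$ is generically surjective, and annihilates the section $v$ of $\sP$. Its maximal minors give another section of its kernel. The zero locus of $v$ is nonempty, because $v\in Y_0$. If it contains no divisor, the two sections are proportional, and it is the degeneracy locus of the map. In either case it has a component of codimension at most two. On this component $\sF_0$ has a trivial quotient, so $c_e(\sF)$ vanishes. This contradicts Proposition~\ref{prop:join}~(2).

Thus $\iota$ maps $X$ to $\OG(e,2e+1)$, which is isomorphic to a family of maximal isotropic subspaces of $\mathbb C^{2e+2}$. We have $\sF_0=\iota^*\sS^*$ if $k=e$, and $\sF_0=\iota^*\sQ$ if $k=e+1$. These two bundles have the same Chern classes and rank at most $r$. So, in order to identify $\iota$, we may assume $k=e+1$. Then $\sP\simeq\sF_0$ and $\omega$ is everywhere invertible.
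\end{step}

Put $a=e-c$. Then $\dim Z'=m+q+1-2a$, and so
\[
q=2a-1\ \text{ if }Z'\simeq\bP^m,\qquad q=m+1=2a\ \text{ if }Z'\simeq\bQ^{m+1}.
\]
Also $q_F=f+1-r=q-a$. On $F$ put $\Omega_0=(\sF_0^*/y)^*$, of rank $e$. Let $\psi\colon\bP(\Omega_0)\to\Gamma$ be the contraction given by its tautological class. It is supported by $K+(m+1)H$ over $\Gamma$, and its general fiber is $Z'$. The fiber through a point $(w,y')$ carries the nowhere vanishing section $y\wedge y'$ of $\Omega_X$. Let $B$ be the union of the components of $\psi$-fibers of dimension greater than $q$.

\begin{step}
\emph{We have $\dim\psi(B)\le f+c-r-2$.} Suppose that a line $\ell\subset F$ through a general point of $F$ contains a point $w$ with $(w,y')\in B$. By Lemma~\ref{lem:kill} and \eqref{eq:pair}, $\langle s_y,\omega s_{y'}\rangle$ vanishes on the lines of $X$ through $w$. The line $\ell$ is free in both $X$ and $F$, so $s_y$ is transversal at $\ell$. Hence $s_{y'}$ vanishes on the zero locus of $s_y$ near $\ell$. These lines sweep out a subvariety of dimension $r-1>q$, which passes through a general point and carries the section $y\wedge y'$. This contradicts Theorem~\ref{thm:tang}.

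By Proposition~\ref{prop:join}~(1) for $F$, the image of $B$ has codimension at least $r-q_F$ in $F$. So $\dim\psi(B)\le f-(r-q_F)+(e-1)-(q+1)$, which is the asserted bound.
\end{step}

\begin{step}
\emph{We have $3a\le q+3$.} Suppose instead that $2a-4\ge q_F$; in particular $a\ge3$. For a general line $\ell\subset F$ we have $h^0(\Omega_0^*|_\ell)\ge a$ and $h^0(\Omega_F|_\ell)=q_F$. Since $\dim\Gr(2,a)\ge q_F$, the map
\[
\textstyle\bigwedge^2H^0(\Omega_0^*|_\ell)\to H^0(\Omega_F|_\ell)
\]
annihilates a nonzero decomposable element $y_1\wedge y_2$. So $\langle s_{y_1},\omega s_{y_2}\rangle=0$ on $M_w$, for general $w\in\ell$. Consider the quadratic part of this identity at $\ell$. If $\dd s_{y_1}$ is surjective, it shows that $\dd s_{y_2}=J\circ\dd s_{y_1}$ for an endomorphism $J$. Taking an eigenvalue of $J$, we find a member of the pencil which is not transversal at $\ell$.

Thus a general line of $F$ has a non-free lift in a $\psi$-fiber. These lifts form a family $\mathcal D$ of dimension at least $f+r-3$. Over a general point of $F$, the $\psi$-fibers have dimension at most $q$, and their lines through a given point form a family of dimension at most $m$. So the image of $\mathcal D$ in $\Gamma$ has dimension at least $f+r-2-q-m=f+c-q-1$. By Step~2, a general member of $\mathcal D$ lies over $\Gamma^0=\Gamma\setminus\psi(B)$.

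Over $\Gamma^0$, Theorem~\ref{thm:tools}~\ref{t:AW93} presents $\bP(\Omega_0)$ locally as a smooth divisor of relative degree one or two in a projective bundle. On the critical locus $\Sigma$ of $\psi$, the cokernel of $\dd\psi$ is the normal bundle of this divisor, which is $\psi$-ample. So $\Sigma$ maps finitely to $\bP(T_{\Gamma^0})$. By generic smoothness, each component maps into the conormal variety of its image in $\Gamma^0$. Hence $\dim\Sigma\le\dim\Gamma-1$. A non-free line in a fiber must meet $\Sigma$, so
\[
f+r-3\le\dim\Gamma-1+m\le f+e-2.
\]
This says $a\ge m\ge q-1\ge2a-2$, which contradicts $a\ge3$.
\end{step}

\begin{step}
\emph{Identification of $X$.} Let $Z'\simeq\bP^m$. Step~3 and Lemma~\ref{lem:wci} give $a=2$ and $q=3$. Since $n=2c+m+3\ge9$, the variety $X$ is abstractly $\OG(4,9)$ or a hyperplane section of it. So $c=2$, $e=4$, and $\iota\colon X\to\OG(4,9)$ pulls $\cO(1)$ back to $H$. If $n=10$ it is surjective. If $n=9$ it is birational onto a hyperplane section, because $H^9=12=\deg\OG(4,9)$.

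Let $Z'\simeq\bQ^{m+1}$. Then $a=2$ or $3$, and $F$ has dimension $f=c+3a-1\ge7$ and index $f+1-a$. We claim that $F$ is not a weighted complete intersection. As $\sP\simeq\sF_0$, we have $\ch_2(\sF)=\ch_4(\sF)=0$. By \eqref{eq:NZ}, the bundles $T_F|_{Z'}$ and $T_{Z'}$ have the same $\ch_2$ and $\ch_4$, and $\dim Z'\ge4$. If $F$ had degrees $d_i$ and weights $w_i$, subtracting these two equalities would give
\[
\sum d_i^2(d_i^2-1)-\sum w_i^2(w_i^2-1)=12.
\]
But the left side is at least $24$ for every entry of Theorem~\ref{thm:tools}~\ref{t:FM}. This proves the claim. Hence $a=3$ and $f\le10$. So $c=2$, $e=5$, $r=8$ and $n=15$, and $\iota$ maps $X$ onto $\OG(5,11)$.\qedhere
\end{step}
\end{proof}

\subsection{Case $\dim Z'>0$ and $h=0$}

\begin{proposition}\label{prop:III}
In this case either $X$ is as in Proposition~\ref{prop:I} and $\sF_0\simeq\sQ$, or $X\simeq\Gr(3,6)$ and $\sF_0\simeq\sS^*$.
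\end{proposition}

\begin{proof}
Here $Y_0=\bP(V)$, so $\sP$ has rank $e\le r$. We have $H^0(\sP^*)=0$ and $s(\sP)=c(\sF)$. In particular $\sP$ is not big. So $(X,\sP(1)\oplus\cO(1)^{\oplus r-e})$ is again a pair as in Setting~\ref{set}, with $d$ and $e$ exchanged. We apply our three cases to it.

If it falls under Proposition~\ref{prop:I}, then $\sP\simeq\sS^*$, and $\sF_0$ is the quotient of $\sQ$ by a trivial subbundle. The top Chern class of $\sQ$ is nonzero on $X$, so $\sF_0\simeq\sQ$.

If it falls under Proposition~\ref{prop:II}, then $c(\sP)=s(\sP)=c(\sF)$. So $h=1$ for $\sF$ as well, contrary to our assumption.

In the remaining case, let $Z''$ be the analogue of $Z'$ for $\sP$. Then $\dim Z'=n-2e\ge m$ and $\dim Z''=n-2d\ge m$. Comparing with \eqref{eq:de}, we find
\[
d=e,\qquad Z'\simeq Z''\simeq\bP^m,\qquad Z\simeq\bQ^{m+1},\qquad n=2r-1.
\]
The lines through $x$ on $Z'$, $Z''$ and $Z$ form subvarieties $\bP^{m-1}$, $\bP^{m-1}$ and $\bQ^{m-1}$ of $M_x$. Their normal bundles have first Chern classes $2c_1(\sG)$, $2c\tau-2c_1(\sG)$ and $c\tau$. If $c\ge2$, adjunction and \eqref{eq:gamma} give
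\[
\kappa-2\gamma=m,\qquad\kappa-2c+2\gamma=m,\qquad\kappa-c=m-1.
\]
These equations are inconsistent.

Hence $c=1$, $r=2e-1$ and $n=4e-3$. Moreover $k+e=\dim V\le h^0(\sP)=d+e$, so $k=e$. The space $M_x$ has dimension $2e-2$, and maps finitely to the space $\bP^{e-1}\times\bP^{e-1}$ of lines of $\Gr(e,2e)$ through $\iota(x)$. So it maps onto it. These lines span the tangent space of the Grassmannian, and therefore $\iota$ is surjective. Thus $e^2=4e-3$, which gives $e=3$.
\end{proof}

Propositions~\ref{prop:I}, \ref{prop:II} and \ref{prop:III} cover all pairs in Setting~\ref{set}. Together with Theorem~\ref{thm:known} and Proposition~\ref{prop:rho}, they prove Theorem~\ref{thm:main}.

\end{document}
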